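\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\HGrp}{\mathsf{HGrp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Epimorphisms of Hausdorff groups via closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The category of Hausdorff topological groups is shown not to be cowellpowered: every Hausdorff group is a closed subgroup of one that receives an epimorphism from the discrete free group on two generators. The proof is carried out in ZFC, and it rests on the fact that the closure operator which detects epimorphisms can compute arbitrary joins in a collapsing Boolean algebra.
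\end{abstract}

\maketitle

\section*{Introduction}

In 1993 Uspenskij answered a long-standing question of K.~H.~Hofmann by showing that an epimorphism of Hausdorff topological groups need not have dense image \cite{Usp93,Usp94}. The inclusion of a point stabilizer into the homeomorphism group of the circle is an example. His discovery also removed the obvious reason for the category of Hausdorff groups to be \emph{cowellpowered}, that is, for every group to be the domain of only a set of epimorphisms, up to isomorphism. Indeed, if $H\to G$ has dense image, then
\[
|G|\le 2^{2^{|H|}},
\]
but for a general epimorphism one has to ask whether the size of $G$ can be bounded in terms of $H$ at all. Uspenskij's groups are separable and metrizable, so they do not decide the matter. We know of no answer in the literature, nor even of an epimorphism violating the displayed inequality. For background on the cowellpoweredness problem in topology and algebra we refer to \cite[Chapter~8]{DT}.

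We show that there is no bound, even when $H$ is the discrete free group $F_2$ of rank two. More precisely, \emph{every Hausdorff group is a closed subgroup of a Hausdorff group $G^*$ for which there is an injective epimorphism $F_2\to G^*$} (Theorem~\ref{Main}). Thus two elements can determine all continuous homomorphisms from a group of arbitrarily large density into Hausdorff groups. One element cannot, since an epimorphism with nilpotent domain has dense image.

Our closure operator is analogous to the one in the treatment of Lawvere's completion \cite{Law} by D.~Hofmann and Tholen \cite{HT}. They define the closure of a subset through the pairs of morphisms that agree on it, and they compute this closure with modules and the Yoneda embedding. For a metric space, the points that can be adjoined by a dense extension are the right adjoint presheaves. In Section~2 we study the corresponding closure for a normed space $A$, regarded as the translation subgroup of a group of affine isometries. Here presheaves without an adjoint contribute as well. If a pointwise limit of representable presheaves is symmetric about a point, and if the symmetry is implemented by isometries tending to the identity, then the closure captures the centre of symmetry. In a space of simple functions this rule produces the joins of a Boolean algebra. Since a complete Boolean algebra with countably many generators can be arbitrarily large, the same is true of the closure of a countable set.

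A large closure is not yet a large epimorphism, because the isometries that implement the symmetries stay outside it. Section~3 deals with this difficulty. We show that any group of linear isometries lies in the closure of a countable subset of a larger such group. In Section~4 we repeat this construction countably many times and then reduce the number of generators to two.

Epimorphisms are known to have dense image when the codomain is locally compact or has small invariant neighbourhoods \cite{Num}, is non-archimedean \cite{MS}, or is a Banach--Lie group \cite{PU}. Pestov \cite{Pes} characterized epimorphisms by means of Megrelishvili's free topological $G$-groups \cite{Meg}. The device of cutting a displacement into many small steps, which we use in Proposition~\ref{Centre}, comes from \cite{Usp94,Meg}; we arrange it as a zigzag in the sense of Isbell \cite{Isb}. Epireflective subcategories of topological spaces that are not cowellpowered were found by Herrlich \cite{Her} and Schr\"oder \cite{Sch}. The theorem on complete Boolean algebras is due to Gaifman \cite{Gai} and Hales \cite{Hal}, and it is also the classical reason why frames are not cowellpowered (see \cite[II.2]{Joh}).

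\section{Preliminaries}

\subsection{Hausdorff groups}
We write $\HGrp$ for the category of Hausdorff topological groups. A \emph{morphism} is a continuous homomorphism, and an \emph{embedding} is a morphism which is a homeomorphism onto its image. A morphism $\varphi:H\to G$ is an \emph{epimorphism} if $f\varphi=g\varphi$ implies $f=g$ for all $f,g:G\to K$ in $\HGrp$. The epimorphisms with domain $H$ fall into a set of isomorphism classes exactly when the cardinalities of their codomains are bounded.

\subsection{Isometry groups}\label{IsoGroups}
For a real normed space $E$, not necessarily complete, $\Iso(E)$ denotes the group of surjective linear isometries of $E$ with the topology of pointwise convergence. It is a Hausdorff group. A homomorphism $G\to\Iso(E)$ is continuous if and only if $\norm{ge-e}\to0$ as $g\to1$, for each $e\in E$. We use the following theorem of Teleman \cite{Tel}, in which $E$ may be taken to be the space of bounded right uniformly continuous functions on the group.

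\begin{theorem}[\cite{Tel}]\label{Teleman}
Every Hausdorff group embeds into $\Iso(E)$ for some normed space $E$.
\end{theorem}

Given a normed space $A$ and a morphism $\Sigma\to\Iso(A)$ in $\HGrp$, the semidirect product $A\rtimes\Sigma$ is a Hausdorff group in the product topology. It acts continuously on $A$ by the affine isometries $y\mapsto a+v(y)$, where $a\in A$ and $v\in\Sigma$. We regard $A$ and $\Sigma$ as subgroups, so that $vav^{-1}=v(a)$, and we keep the additive notation inside $A$.

\subsection{Shifts}
An abelian group $Z$ acts on any power $S^Z$ by $(z\cdot h)(u)=h(u-z)$. A \emph{pattern} is a map from a finite subset of $Z$ to $S$. We call $h\in S^Z$ \emph{universal} if every pattern is a restriction of some $z\cdot h$. In that case the orbit of $h$ is dense in the product space $S^Z$, whatever topology $S$ carries.

\begin{lemma}\label{Universal}
If $Z$ is infinite and $1\le|S|\le|Z|$, then $S^Z$ has a universal element.
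\end{lemma}
\begin{proof}
List the patterns as $p_\alpha:U_\alpha\to S$, for $\alpha<|Z|$. Choose $z_\alpha\in Z$ recursively so that the sets $U_\alpha-z_\alpha$ are pairwise disjoint; at each stage fewer than $|Z|$ choices are excluded. Put $h(u-z_\alpha)=p_\alpha(u)$ for $u\in U_\alpha$, and define $h$ arbitrarily elsewhere.
\end{proof}

\subsection{The collapsing algebra}
Let $\kappa$ be an infinite cardinal with the discrete topology, and let $B_\kappa$ be the complete Boolean algebra of regular open subsets of $\kappa^\omega$. The join of a family is the interior of the closure of its union. A \emph{cylinder of length $n$} is the set of all sequences with a prescribed initial segment of length $n$. There are $\kappa$ cylinders, and they form a base of clopen sets. In particular, $|B_\kappa|\ge\kappa$.

We write $b\setminus c$ for $b\wedge\neg c$, and we say that $c$ \emph{splits} $b$ if both $b\wedge c$ and $b\setminus c$ are non-zero. The facts below are classical; the proof of the first is Solovay's \cite{Sol}.

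\begin{proposition}\label{Collapse}
The algebra $B=B_\kappa$ has a countable subalgebra $C_0$ such that:
\begin{enumerate}
\item the only subalgebra of $B$ containing $C_0$ and closed under all joins is $B$;
\item any finitely many non-zero elements of $B$ are split by a single element of $C_0$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(3)] the Boolean algebras $B|b=\{c\in B\mid c\le b\}$, for $b\ne0$, are all isomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
Square brackets denote the set of all $t\in\kappa^\omega$ satisfying a condition. Let $C_0$ be generated by the clopen sets $[t_m<t_n]$ and $[t_n=0]$, for $m,n<\omega$.

(1) Let $C\supseteq C_0$ be a subalgebra closed under joins. We show by induction on $\alpha<\kappa$ that $[t_n=\alpha]\in C$ for all $n$. The induction hypothesis gives $[t_n<\alpha]\in C$ for all $n$. Furthermore,
\[
[t_n>\alpha]=\bigvee_{m<\omega}\bigl([t_m<t_n]\setminus[t_m<\alpha]\bigr).
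\]
Indeed, each term on the right is contained in the left-hand side, and their union is dense in it, because in any cylinder we may prescribe $t_m=\alpha$ for a large $m$. Hence $[t_n=\alpha]\in C$. It follows that $C$ contains all cylinders, and so $C=B$.

(2) If $b$ contains a cylinder of length $m$, then $[t_n=0]$ splits $b$ for every $n\ge m$.

(3) Take a maximal family of pairwise disjoint cylinders in $b$, and replace each member by its $\kappa$ subcylinders of the next length. This presents $b$ as the join of exactly $\kappa$ disjoint cylinders. Each cylinder is homeomorphic to $\kappa^\omega$, so $B|b\cong B^\kappa$.
\end{proof}

\section{Regular closure}

\subsection{The closure operator}
For a subset $M$ of a Hausdorff group $G$, put
\[
\dom_G(M)=\{x\in G\mid f(x)=g(x)\text{ whenever }f,g:G\to K\text{ in }\HGrp\text{ agree on }M\}.
\]
This is the \emph{regular closure} of $M$ (see \cite{DT}), also called its \emph{dominion} \cite{Isb}. It is the counterpart in $\HGrp$ of the L-closure of \cite{HT}. A morphism $\varphi:H\to G$ is an epimorphism exactly when $\dom_G(\varphi(H))=G$. The words ``closed'' and ``dense'' will keep their topological meaning for subsets of groups.

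\begin{lemma}\label{Basic}
Let $M\subseteq G$, and let $\varphi:G\to G'$ be a morphism.
\begin{enumerate}
\item $\dom_G(M)$ is a closed subgroup of $G$ containing $M$, and it is monotone in $M$.
\item $\varphi(\dom_G(M))\subseteq\dom_{G'}(\varphi(M))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equalizer of two morphisms into a Hausdorff group is a closed subgroup, which gives (1). For (2), if $f$ and $g$ agree on $\varphi(M)$, then $f\varphi$ and $g\varphi$ agree on $M$.
\end{proof}

\subsection{Asymptotic nets}
For two nets $(p_i)$, $(q_i)$ in a topological group $K$, indexed by the same directed set, we write $p_i\sim q_i$ if for every neighbourhood $W$ of $1$ one eventually has $p_i\in Wq_iW$. This is an equivalence relation; it says that the nets are asymptotic in the Roelcke uniformity \cite{RD}. Equivalent nets cannot in general be multiplied with each other, but they can be multiplied by constants.

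\begin{lemma}\label{Zigzag}
Let $a,b\in K$.
\begin{enumerate}
\item If $w_i\to1$, then $w_ip_iw_i^{-1}\sim p_i$.
\item If $p_i\sim q_i$, then $ap_ib\sim aq_ib$.
\item If $ak_i\sim k_ib$, then $a^nk_i\sim k_ib^n$ for every $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate. For (2), given $W$, choose a neighbourhood $W'$ of $1$ with $aW'a^{-1}\subseteq W$ and $b^{-1}W'b\subseteq W$. Then $p_i\in W'q_iW'$ implies $ap_ib\in Waq_ibW$. Finally, (3) follows from (2) by induction, since $a^{n+1}k_i\sim ak_ib^n\sim k_ib^{n+1}$.
\end{proof}

\subsection{Centres of symmetry via the closure}
The next proposition is our only source of elements of the regular closure beyond those provided by Lemma~\ref{Basic}.

\begin{proposition}\label{Centre}
Let $L=A\rtimes\Sigma$ be as in \ref{IsoGroups}, let $M\subseteq L$ and $D=\dom_L(M)$, and let $x\in A$. Suppose that there are a bounded net $(s_i)$ in $A$ and a net $v_i\to1$ in $\Sigma$ such that
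\[
\RR s_i\subseteq D\qquad\text{and}\qquad v_i(s_i)=x-s_i
\]
for all $i$. Then $\RR x\subseteq D$.
\end{proposition}
\begin{proof}
The hypotheses persist when $x$ and all $s_i$ are multiplied by the same scalar, so it is enough to prove $x\in D$. Let $f,g:L\to K$ agree on $M$, and hence on $D$. Let $W$ be a symmetric neighbourhood of $1$ in $K$. Since $(s_i)$ is bounded and $f$ is continuous, there is an integer $n\ge1$ such that
\[
k_i:=f(-s_i/n)=g(-s_i/n)
\]
lies in $W$ for \emph{all} $i$. Fix this $n$, and put $a=f(x/n)$ and $b=g(x/n)$. In $L$ we have $(x-s_i)/n=v_i\,(s_i/n)\,v_i^{-1}$. As $A$ is abelian, Lemma~\ref{Zigzag}(1) gives
\begin{align*}
ak_i&=f\bigl((x-s_i)/n\bigr)=f(v_i)\,k_i^{-1}f(v_i)^{-1}\sim k_i^{-1},\\
k_ib&=g\bigl((x-s_i)/n\bigr)=g(v_i)\,k_i^{-1}g(v_i)^{-1}\sim k_i^{-1}.
\end{align*}
Thus $ak_i\sim k_ib$, and Lemma~\ref{Zigzag}(3) yields $f(x)k_i\sim k_ig(x)$. For large $i$ we obtain
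\[
f(x)\in Wk_i\,g(x)\,Wk_i^{-1}\subseteq W^2g(x)W^2.
\]
The sets $W^2g(x)W^2$ form a neighbourhood base at $g(x)$, and $K$ is Hausdorff. Therefore $f(x)=g(x)$.
\end{proof}

To see the connection with \cite{HT}, consider the representable presheaves $y\mapsto\norm{y-s_i}$ on the metric space $A$. By boundedness they have a pointwise cluster point $\psi$. Since
\[
\bigl|\,\norm{(x-y)-s_i}-\norm{y-s_i}\,\bigr|
=\bigl|\,\norm{v_i^{-1}(y)-s_i}-\norm{y-s_i}\,\bigr|
\le\norm{v_i^{-1}(y)-y}\longrightarrow0,
\]
we have $\psi(x-y)=\psi(y)$, so $\psi$ is symmetric about $x/2$. If $\psi$ is representable, it is represented by $x/2$, which then lies in the L-closure of the set of all $s_i$. The proposition says that the regular closure contains the centre whether or not $\psi$ is representable.

\begin{example}
Let $X$ be the Cantor space, $A=C(X,\RR)$, and $\Sigma$ the homeomorphism group of $X$ with the topology of uniform convergence. Fix $p\in X$ and let $M=\{y\in A\mid y(p)=0\}$. For each finite clopen partition of $X$, choose a clopen set which avoids $p$ and splits every block. It can be exchanged with its complement by a homeomorphism preserving the blocks, and these homeomorphisms tend to the identity as the partition is refined. Proposition~\ref{Centre} shows that $\dom_L(M)$ contains the constant functions. Hence the regular closure of the closed hyperplane $M$ contains all of $A$.
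\end{example}

\subsection{Joins via the closure}\label{Joins}
Let $B=B_\kappa$. For $b\in B$, let $\chi_b$ be the characteristic function of the corresponding clopen subset of the Stone space of $B$. Let $A_\kappa$ be the real linear span of these functions, with the supremum norm. We give $\Aut(B)$ the Hausdorff group topology in which the pointwise stabilizers of finite subsets of $B$ form a neighbourhood base at $1$. This group acts on $A_\kappa$ by linear isometries, with $v(\chi_b)=\chi_{v(b)}$, and every vector is fixed by an open subgroup. So we can form the Hausdorff group
\[
L_\kappa=A_\kappa\rtimes\Aut(B).
\]
With $C_0$ as in Proposition~\ref{Collapse}, we put
\[
M_\kappa=\{q\chi_c\mid q\in\QQ,\ c\in C_0\},\qquad
T=\{b\in B\mid\RR\chi_b\subseteq\dom_{L_\kappa}(M_\kappa)\}.
\]
The set $M_\kappa$ is countable, and $C_0\subseteq T$ by Lemma~\ref{Basic}(1).

\begin{lemma}\label{JoinLemma}
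Let $C$ be a subalgebra of $B$ with $C_0\subseteq C\subseteq T$. Then $\bigvee S\in T$ for every $S\subseteq C$.
\end{lemma}
\begin{proof}
Put $b=\bigvee S$; we may assume $b\ne0$. The finite subalgebras $P$ of $B$ containing $b$ are directed by inclusion. Given such a $P$, let $p_1,\dots,p_r$ be its atoms below $b$. Each $p_j$ meets a member of $S$, so there is a finite join $d$ of members of $S$ with $d\wedge p_j\ne0$ for all $j$. By Proposition~\ref{Collapse}(2), some $c\in C_0$ splits all the elements $d\wedge p_j$. Then $c_P=d\wedge c$ belongs to $C$, lies below $b$, and splits every $p_j$.

Now $B$ is the product of $B|\neg b$ and the algebras $B|(p_j\wedge c_P)$ and $B|(p_j\setminus c_P)$, for $1\le j\le r$. By Proposition~\ref{Collapse}(3), there is an automorphism $v_P$ of $B$ which is the identity below $\neg b$ and exchanges $p_j\wedge c_P$ with $p_j\setminus c_P$ for each $j$. It fixes $P$ pointwise and sends $c_P$ to $b\setminus c_P$. Hence $v_P\to1$ and
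\[
v_P(\chi_{c_P})=\chi_b-\chi_{c_P}.
\]
Since $c_P\in T$ and $\norm{\chi_{c_P}}=1$, Proposition~\ref{Centre} gives $b\in T$.
\end{proof}

\begin{theorem}\label{Large}
For every infinite cardinal $\kappa$, the regular closure of the countable set $M_\kappa$ in $L_\kappa$ is $A_\kappa$.
\end{theorem}
\begin{proof}
By Zorn's Lemma there is a subalgebra $C$ of $B$ which is maximal subject to $C_0\subseteq C\subseteq T$. Let $S\subseteq C$ and $b=\bigvee S$. For $c\in C$ we have $c\wedge b=\bigvee_{s\in S}(c\wedge s)\in T$, by Lemma~\ref{JoinLemma}. Every element of the subalgebra generated by $C$ and $b$ has the form $(c\wedge b)\vee(c'\setminus b)$ with $c,c'\in C$, and its characteristic function is
\[
\chi_{c\wedge b}+\chi_{c'}-\chi_{c'\wedge b}.
\]
Since the regular closure is a subgroup, this subalgebra is contained in $T$. Maximality gives $b\in C$. So $C$ is closed under all joins, and $C=B$ by Proposition~\ref{Collapse}(1). Consequently $A_\kappa\subseteq\dom_{L_\kappa}(M_\kappa)$. The reverse inclusion holds because $A_\kappa$ is the equalizer of the projection $L_\kappa\to\Aut(B)$ and the trivial morphism.
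\end{proof}

\begin{corollary}
Regular monomorphisms in $\HGrp$ are not closed under composition.
\end{corollary}
\begin{proof}
Let $\kappa$ be uncountable, and let $H$ be the closed subgroup of $A_\kappa$ generated by $M_\kappa$. It is separable, whereas the functions $\chi_b$ have mutual distance $1$; so $H\ne A_\kappa$. Both $H\to A_\kappa$ and $A_\kappa\to L_\kappa$ are kernels. By the theorem, their composite is not an equalizer.
\end{proof}

\section{The isometric setting}

\subsection{The data}
In this section we fix a normed space $E$, put $\Gamma=\Iso(E)$, and choose an infinite cardinal $\kappa\ge|\Gamma|$. We write $A$, $L$, $M$ for $A_\kappa$, $L_\kappa$, $M_\kappa$. Let $Z$ be the subgroup of $A$ consisting of the functions with values in $4\ZZ$. Then $|Z|\ge\kappa$, and distinct elements of $Z$ have distance at least $4$. By a \emph{ball} we mean an open ball of radius $1$ in $A$. Each ball meets at most one of the balls with centre in $Z$.

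The product $\Gamma^Z$ has a dense $Z$-orbit, and $Z$ lies in the regular closure of $M$ in $L$. To combine these two facts, we shall let $\Gamma^Z$ and $L$ act continuously on one normed space.

\subsection{Step functions}
Since translations move the points of $Z$ continuously, we need paths from the elements of $\Gamma$ to the identity. They are supplied by the construction of Hartman and Mycielski \cite{HM}. Let $V$ be the space of functions $w:[0,1)\to E$ that are constant on each piece of some finite partition into intervals $[r,r')$, with the norm $\norm{w}=\int_0^1\norm{w(t)}\,dt$. For $g\in\Gamma$ and $\tau\in[0,1]$, define $g^{[\tau]}\in\Iso(V)$ by
\[
(g^{[\tau]}w)(t)=\begin{cases}g(w(t))&\text{if }t<\tau,\\ w(t)&\text{if }t\ge\tau.\end{cases}
\]
For fixed $\tau$ the map $g\mapsto g^{[\tau]}$ is a homomorphism. Moreover, $g^{[0]}=1$ and
\begin{equation}\label{Path}
\norm{g^{[\tau]}w-g^{[\tau']}w}\le|\tau-\tau'|\,\max_t\norm{g(w(t))-w(t)}.
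\end{equation}

\subsection{Two actions}
Let $\ell^\infty(A,V)$ be the space of bounded functions $\xi:A\to V$ with the supremum norm. The group $L$ acts on it by linear isometries, through its affine action on $A$:
\[
(l\xi)(y)=\xi(l^{-1}y).
\]
For $y\in A$ put $\beta(y)=\min\{1,\max\{0,2-2\norm{y}\}\}$. Thus $\beta(y)=1$ for $\norm{y}\le1/2$, and $\beta(y)=0$ for $\norm{y}\ge1$. The group $\Gamma^Z$ also acts on $\ell^\infty(A,V)$ by linear isometries:
\[
(\gamma\xi)(y)=\begin{cases}
\gamma(z)^{[\beta(y-z)]}\,\xi(y)&\text{if }z\in Z\text{ and }\norm{y-z}<1,\\
\xi(y)&\text{if there is no such }z.
\end{cases}
\]
We obtain continuous actions by passing to a subspace. Let $E'$ consist of all $\xi\in\ell^\infty(A,V)$ such that
\begin{enumerate}
\item[(a)] $\xi$ vanishes outside a finite union of balls;
\item[(b)] the set $R(\xi)=\{\xi(y)(t)\mid y\in A,\ t\in[0,1)\}$ is totally bounded in $E$;
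\item[(c)] $\norm{l\xi-\xi}\to0$ as $l\to1$ in $L$.
\end{enumerate}
Each of these conditions defines a linear subspace.

\begin{lemma}\label{Actions}
The space $E'$ is invariant under both actions. The resulting homomorphisms
\[
\rho:L\to\Iso(E'),\qquad\pi:\Gamma^Z\to\Iso(E')
\]
are continuous, where $\Gamma^Z$ has the product topology. For $z\in Z$ and $\gamma\in\Gamma^Z$,
\begin{equation}\label{Covariant}
\rho(z)\pi(\gamma)\rho(z)^{-1}=\pi(z\cdot\gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi\in E'$ and $l_0\in L$. Then $l_0\xi$ satisfies (a) since $l_0$ maps balls to balls, (b) since $R(l_0\xi)=R(\xi)$, and (c) since $\norm{ll_0\xi-l_0\xi}=\norm{l_0^{-1}ll_0\xi-\xi}$. So $E'$ is $L$-invariant, and $\rho$ is continuous by (c).

For $g\in\Gamma$ and $z\in Z$, let $g_z\in\Gamma^Z$ have the value $g$ at $z$ and $1$ elsewhere. Then
\[
(g_z\xi)(y)=g^{[\beta(y-z)]}\xi(y)\qquad\text{for all }y\in A.
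\]
This function vanishes wherever $\xi$ does, and $R(g_z\xi)\subseteq R(\xi)\cup gR(\xi)$. Hence it satisfies (a) and (b). For $l\in L$ we have $\norm{l^{-1}y-z}=\norm{y-lz}$, where $lz$ denotes the image of the point $z\in A$ under $l$. Therefore
\[
|\beta(l^{-1}y-z)-\beta(y-z)|\le2\norm{lz-z}\qquad\text{for all }y\in A.
\]
If $m$ bounds the norms of the elements of $R(\xi)$, then \eqref{Path} gives
\[
\norm{l(g_z\xi)-g_z\xi}\le\norm{l\xi-\xi}+4m\norm{lz-z}.
\]
The right-hand side tends to $0$ as $l\to1$, so $g_z\xi\in E'$.

By (a), the set $U$ of those $z\in Z$ whose ball meets $\{y\mid\xi(y)\ne0\}$ is finite. For any $\gamma\in\Gamma^Z$, the function $\gamma\xi$ is obtained from $\xi$ by applying the elements $\gamma(z)_z$, for $z\in U$, in succession. Hence $\gamma\xi\in E'$. By \eqref{Path} again,
\[
\norm{\gamma\xi-\xi}\le\sum_{z\in U}\ \sup_{e\in R(\xi)}\norm{\gamma(z)e-e}.
\]
Pointwise convergence of isometries is uniform on totally bounded sets, so this tends to $0$ as $\gamma\to1$. Thus $\pi$ is continuous.

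Finally, apply either side of \eqref{Covariant} to $\xi$ and evaluate at $y$. If $\norm{y-u}<1$ for some $u\in Z$, the result in both cases is $\gamma(u-z)^{[\beta(y-u)]}\xi(y)$. Otherwise it is $\xi(y)$ in both cases.
\end{proof}

\subsection{Isometries via the closure}
\begin{proposition}\label{Step}
For every normed space $E$ there are a normed space $E'$, a linear isometric embedding $\iota:E\to E'$, a morphism $j:\Iso(E)\to\Iso(E')$ and a countable set $M'\subseteq\Iso(E')$ such that
\begin{enumerate}
\item $j(g)\,\iota=\iota\,g$ for all $g\in\Iso(E)$;
\item $j(\Iso(E))\subseteq\dom_{\Iso(E')}(M')$.
\end{enumerate}
\end{proposition}
\begin{proof}
With $E'$ as above, put $j(g)=\pi(g_0)$, where $g_0\in\Gamma^Z$ has the value $g$ at $0$ and $1$ elsewhere, and put
\[
\iota(e)(y)(t)=\max\{0,1-2\norm{y}\}\,e.
\]
The function $\iota(e)$ vanishes for $\norm{y}\ge1/2$, the set $R(\iota(e))$ lies in a line segment, and $\norm{l\iota(e)-\iota(e)}\le2\norm{l0}\,\norm{e}$. So $\iota(e)\in E'$. The map $\iota$ is linear and isometric, and (1) holds because $\beta=1$ wherever $\iota(e)$ is non-zero.

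By Lemma~\ref{Universal} there is a universal $h\in\Gamma^Z$. Put $M'=\rho(M)\cup\{\pi(h)\}$, and let $D$ be its regular closure in $\Iso(E')$. Theorem~\ref{Large} and Lemma~\ref{Basic} give $\rho(Z)\subseteq\rho(A)\subseteq D$. By \eqref{Covariant}, the closed subgroup $\pi^{-1}(D)$ of $\Gamma^Z$ contains the orbit of $h$, which is dense. Hence $\pi(\Gamma^Z)\subseteq D$, and (2) follows.
\end{proof}

\section{Epimorphisms}

\subsection{Countably many generators}
Condition (1) of Proposition~\ref{Step} lets us iterate the construction inside a single Hausdorff group.

\begin{proposition}\label{Countable}
Every Hausdorff group embeds into a Hausdorff group $P$ which has a countable subset $M$ with $\dom_P(M)=P$.
\end{proposition}
\begin{proof}
By Theorem~\ref{Teleman} it is enough to embed a group $\Iso(E_0)$. Repeated use of Proposition~\ref{Step} gives normed spaces $E_0\subseteq E_1\subseteq\cdots$, morphisms $j_n:\Iso(E_n)\to\Iso(E_{n+1})$ and countable sets $M_{n+1}\subseteq\Iso(E_{n+1})$. Here $j_n(g)$ extends $g$, and the image of $j_n$ lies in the regular closure of $M_{n+1}$.

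Let $E_\infty=\bigcup_nE_n$. For $g\in\Iso(E_n)$, the maps $g$, $j_n(g)$, $j_{n+1}j_n(g)$, \dots\ have a common extension $J_n(g)\in\Iso(E_\infty)$. The homomorphism $J_n$ is continuous, because every vector lies in some $E_m$ with $m>n$ and $j_{m-1}\cdots j_n$ is continuous. It is an embedding, because restriction to $E_n$ is a continuous inverse on its image. Since $J_n=J_{n+1}j_n$, the images increase, and
\[
P=\bigcup_nJ_n(\Iso(E_n))
\]
is a subgroup of $\Iso(E_\infty)$. Give it the subspace topology, and put $M=\bigcup_nJ_{n+1}(M_{n+1})$. Lemma~\ref{Basic}, applied to $J_{n+1}:\Iso(E_{n+1})\to P$, shows that
\[
J_n(\Iso(E_n))=J_{n+1}\bigl(j_n(\Iso(E_n))\bigr)\subseteq\dom_P(M)
\]
for every $n$.
\end{proof}

\subsection{Two generators}
To pass from countably many generators to two we use a wreath product, as B.~H.~Neumann and H.~Neumann did for abstract groups \cite{NN}; see \cite{MP} for an analogue of their theorem concerning topological generators.

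\begin{theorem}\label{Main}
Every Hausdorff group $G$ embeds as a closed subgroup into a Hausdorff group $G^*$ for which there is an injective epimorphism $F_2\to G^*$ in $\HGrp$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{Countable} to $G\times F_2$. We obtain a Hausdorff group $P\supseteq G\times F_2$ and a countable subgroup $N\supseteq F_2$ with $\dom_P(N)=P$. Consider the Hausdorff group $P^\ZZ\rtimes\ZZ$, where $P^\ZZ$ has the product topology and the discrete group $\ZZ$ acts by shifts. Let $\sigma$ be the generator $1$ of $\ZZ$, and choose a universal $h\in N^\ZZ$. Let $Q\subseteq P^\ZZ$ be the subgroup generated by
\begin{itemize}
\item the shifts of $h$,
\item the finitely supported functions $\ZZ\to P$,
\item the constant functions with value in $G$.
\end{itemize}
It is invariant under shifts. We put $G^*=Q\rtimes\ZZ$, embed $G$ by means of the constant functions, and let $\varphi:F_2\to G^*$ send the free generators $a,b$ to $\sigma,h$.

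We first show that $D=\dom_{G^*}(\{\sigma,h\})$ is all of $G^*$. It contains the shifts of $h$ and is closed in $G^*$, so it contains all finitely supported functions with values in $N$. Applying Lemma~\ref{Basic}(2) to the coordinate inclusions $P\to G^*$, we find that $D$ contains all finitely supported functions with values in $P$. These are dense in $Q$, and $\sigma\in D$. Hence $D=G^*$, and $\varphi$ is an epimorphism.

Next we show that $G$ is closed. The constant functions form a closed subset of $P^\ZZ\rtimes\ZZ$, so it is enough to prove that a constant function $q\in Q$ has its value in $G$. Write $q$ as a finite product of the listed generators and their inverses. Since $h$ equals $1$ on arbitrarily long intervals, there are infinitely many $m\in\ZZ$ at which all the shifts of $h$ occurring in the product equal $1$. Choose such an $m$ outside the supports of the finitely supported factors. Then $q(m)\in G$.

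Finally, projecting to $\ZZ$ shows that the kernel of $\varphi$ lies in the normal subgroup generated by $b$, which is free on the elements $a^kba^{-k}$. A non-trivial element of this subgroup is a non-trivial reduced word $w$ in those with $k=k_1,\dots,k_r$, say, where the $k_i$ are distinct. Its image under $\varphi$ is the function
\[
m\longmapsto w\bigl(h(m-k_1),\dots,h(m-k_r)\bigr).
\]
As $h$ is universal, the arguments run through all of $N^r$. Since $N$ contains a free group of rank $r$, the function is not identically $1$. So $\varphi$ is injective.
\end{proof}

The number of generators cannot be lowered, as the following elementary observation shows. It is presumably folklore.

\begin{proposition}
If $\varphi:H\to G$ is an epimorphism in $\HGrp$ and $H$ is nilpotent, then $\varphi(H)$ is dense in $G$.
\end{proposition}
\begin{proof}
We use induction on the nilpotency class of $N=\varphi(H)$. If $N$ is trivial, then the identity of $G$ equals the trivial morphism, so $G$ is trivial. Otherwise, let $C$ be the topological closure of the centre of $N$. Conjugation by a central element of $N$ is the identity on $N$, and hence on $G$. So $C$ is a closed central subgroup of $G$. The image of the epimorphism $H\to G/C$ has smaller class, and it is therefore dense. Since $G\to G/C$ is open, $NC$ is dense in $G$. But $NC$ lies in the topological closure of $N$.
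\end{proof}

\subsection{Cowellpoweredness}
We can now answer the question posed in the Introduction, for $\HGrp$ and for some of its relatives.

\begin{theorem}
None of the following categories, with continuous homomorphisms as morphisms, is cowellpowered:
\begin{enumerate}
\item Hausdorff topological groups;
\item Hausdorff groups that are complete in their two-sided uniformity;
\item path-connected and locally path-connected Hausdorff groups;
\item Hausdorff topological semigroups, and Hausdorff topological monoids.
\end{enumerate}
In \textup{(1)}, \textup{(2)} and \textup{(4)}, the discrete group $F_2$ is the domain of a proper class of pairwise non-isomorphic epimorphisms.
\end{theorem}
\begin{proof}
(1) Apply Theorem~\ref{Main} to discrete groups $G$ of arbitrarily large cardinality. This gives epimorphisms $\varphi:F_2\to G^*$ with arbitrarily large codomains.

(2) The group $F_2$ is complete, and we may compose $\varphi$ with the dense embedding of $G^*$ into its two-sided completion.

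(3) For a Hausdorff group $H$, let $H^\bullet$ be the group of step functions $[0,1)\to H$ with the topology of convergence in measure. It is Hausdorff, path-connected and locally path-connected \cite{HM}, and it depends functorially on $H$. It is generated by the images of the morphisms $H\to H^\bullet$ which send $x$ to the function equal to $x$ on a fixed interval $[r,r')$ and to $1$ elsewhere. By Lemma~\ref{Basic}, $\varphi^\bullet:F_2^\bullet\to(G^*)^\bullet$ is an epimorphism in $\HGrp$, and hence in the full subcategory under consideration.

(4) Let $f,g:G^*\to S$ be continuous homomorphisms into a Hausdorff topological semigroup, with $f\varphi=g\varphi$. Both take values in the maximal subgroup $K$ of $S$ at the idempotent $f(1)=g(1)$. With the topology induced by the map $k\mapsto(k,k^{-1})$ into $S\times S$, the group $K$ is a Hausdorff topological group, and $f,g:G^*\to K$ are continuous. Therefore $f=g$. So $\varphi$ remains an epimorphism of Hausdorff semigroups, and likewise of Hausdorff monoids.
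\end{proof}

\end{document}
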